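\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\uQ}{\underline{Q}}
\newcommand{\uK}{\underline{K}}
\newcommand{\ul}{\underline{\lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Re}{\operatorname{Re}}

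\begin{document}

\title[Two-term asymptotics of semiclassical Sobolev constants]{Two-term asymptotics of semiclassical Sobolev constants for the electro-magnetic Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second term in the semiclassical asymptotics of subcritical Sobolev constants with an electro-magnetic field and a Robin condition. Fournais, Le Treust, Raymond and Van Schaftingen placed the relative remainder between $-Ch^{1/6}$ and $Ch^{1/2}|\log h|$. Under the same assumptions, we prove that the remainder divided by $h^{1/2}$ has a limit in $(-\infty,+\infty]$, and we identify this limit. It can be infinite, and the logarithm cannot be removed in general. We characterize the infinite case and, for non-critical Robin coefficients and fields of constant rank, we compute the coefficient of $h^{1/2}|\log h|$.
\end{abstract}

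\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the problem}
To leading order, a semiclassical Sobolev constant is given by model problems with frozen coefficients. Our goal is to find the next term.

\subsubsection{Geometric context}
Let $d\geq2$ and let $\Omega\subset\R^d$ be a smooth bounded domain with inward unit normal $n$. The geometry $\G$ consists of $\Omega$, of potentials $(V,A)\in\mathcal C^\infty(\overline\Omega,\R\times\R^d)$ and of a Robin coefficient $\gamma\in\mathcal C^\infty(\partial\Omega,\R)$. The magnetic field is
\[B_x(X,Y)=\sum_{k,l}(\partial_kA_l-\partial_lA_k)(x)X_kY_l\,.\]
We write $\pm i\beta_1,\dots,\pm i\beta_m$, with $\beta_l>0$, for the non-zero eigenvalues of its matrix, and $\Pi_x$ for the orthogonal projection onto $\ker B_x$. We let $E_0(x)=V(x)+\sum_l\beta_l$.

\subsubsection{Minimization problem}
We fix $p\in(2,2^*)$, where $2^*=\frac{2d}{d-2}$, and we call a function \emph{normalized} if its $L^p$ norm is $1$. The Sobolev constant $\lambda(\G,h,p)$ is the infimum of
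\[\int_\Omega|(-ih\nabla+A)\psi|^2+hV|\psi|^2\dx x+h^{\frac32}\int_{\partial\Omega}\gamma|\psi|^2\]
over the normalized $\psi\in H^1(\Omega)$. We remove its natural scale by setting
\[\Lambda(h)=h^{-1-\frac d2+\frac dp}\lambda(\G,h,p)\,.\]

\subsubsection{Homogeneous models}
For $x\in\overline\Omega$, let $D_x=-i\nabla_y+\frac12B_x(y,\cdot)$ and
\[\uQ_x(v)=\int_{\R^d}|D_xv|^2+V(x)|v|^2\dx y\,.\]
The spectrum of the associated operator $H_x$ starts at $E_0(x)$. For $x\in\partial\Omega$, we write $y=y'+y_nn(x)$ with $y'$ tangent. For $T\in\R$, we let $\Hs_x^T=\{y_n>-T\}$ and
\[Q_x^T(v)=\int_{\Hs^T_x}|D_xv|^2+V(x)|v|^2\dx y+\gamma(x)\int_{\partial\Hs_x^T}|v|^2\,.\]
The infima of $\uQ_x$ and $Q^T_x$ over normalized functions are denoted by $\ul(x)$ and $\lambda^+(x)$. The second one does not depend on $T$, thanks to the magnetic translations. The sets of normalized minimizers of $\uQ_x$ and $Q_x^0$ are denoted by $\cS(x)$ and $\cS^+(x)$. The \emph{concentration function} equals $\ul$ in $\Omega$ and $\lambda^+$ on $\partial\Omega$. We call $\lambda_*$ its infimum and $\M\subset\overline\Omega$ the set where it equals $\lambda_*$.

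\subsubsection{Mathematical context and motivations}
The magnetic model on $\R^d$ goes back to Esteban and Lions \cite{EL}. Interior concentration was analyzed by Di Cosmo and Van Schaftingen \cite{DCVS} and, with quantitative remainders in dimension two, by Fournais and Raymond \cite{FR}. The Robin problem was treated by Fournais, Le Treust, Raymond and Van Schaftingen. Under Assumption~\ref{a.0} below, their main result \cite[Theorem 1.8]{FLRV} reads
\begin{equation}\label{eq.old}
-Ch^{\frac16}\leq\Lambda(h)-\lambda_*\leq Ch^{\frac12}|\log h|\,.
\end{equation}
They also remove the logarithm when $\lambda^+<\ul$ at some boundary point of $\M$. We are not aware of a later improvement of \eqref{eq.old}.

More is known when $A=0$ and $V,\gamma$ are constant. For $\gamma=0$, Ni and Takagi \cite{NT} found a second term of order $h^{1/2}$, governed by the mean curvature. Del Pino and Felmer \cite{dPF} recovered it without using uniqueness or non-degeneracy of the limiting profile, by inserting the true minimizer into the model problem. We borrow this idea. It suits magnetic problems well, since the uniqueness theorem of \cite{BNVS} is restricted to weak fields in $\R^d$. Berestycki and Wei \cite{BW} treated the Robin condition and showed that the half-space minimizers disappear when $\gamma$ exceeds a finite threshold.

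Variable coefficients create an additional regime. The fields may push a minimizer towards a boundary which repels it, so that its distance to $\partial\Omega$ tends to $0$ more slowly than $h^{1/2}$. Most of our work is devoted to this regime.

\subsection{Assumptions and main results}
The following hypothesis is in force throughout.

\begin{assumption}\label{a.0}
The function $E_0$ does not vanish in $\Omega$, and there is $c>0$ such that $Q^0_x(v)\geq c\|v\|_2^2$ for all $x\in\partial\Omega$ and all $v$.
\end{assumption}

This is \cite[Assumption 1.5]{FLRV}. It gives $E_0\geq c$ on $\partial\Omega$, hence $E_0>0$ on $\overline\Omega$. Besides \eqref{eq.old}, we use the following facts from \cite[Propositions 1.6 and 1.7, Theorem 2.1, Remark 2.3]{FLRV}.
\begin{enumerate}[(a)]
\item For small $h$, we have $\lambda(\G,h,2)\geq ch$, and $\lambda(\G,h,p)$ is attained.
\item The set $\M$ is non-empty and compact.
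\item The set $\cS(x)$ is never empty. On $\partial\Omega$ we have $\lambda^+\leq\ul$, with equality wherever $\cS^+(x)$ is empty.
\end{enumerate}

Let us introduce the coefficients of the expansion. Near $x\in\partial\Omega$, the set $\Omega-x$ is given by $y_n>\varphi_x(y')$, with $\varphi_x(y')=q(y')+O(|y'|^3)$. Here $2q$ is the second fundamental form. With $J=\Re(\overline vD_xv)$, we let
\begin{align*}
F_x(v)&=\int\partial_nV(x)|v|^2+(\partial_nB)_x(y,J)\dx y\,,\\
\uK_x(v)&=\int\partial_yV(x)|v|^2+\tfrac23(\partial_yB)_x(y,J)\dx y\,,\\
K_x(v)&=\uK_x(v)+2\int qB_x(n,J)-\Re\big(\nabla q\cdot D_xv\ \overline{n\cdot D_xv}\big)\dx y+\int_{\partial}\partial_{y'}\gamma(x)|v|^2\,.
\end{align*}
The symbols $\partial_n,\partial_y,\partial_{y'}$ denote derivatives at $x$ along the vectors $n,y,y'$. The integrals are taken over the domain of $v$ (the whole space or a half-space) and over its boundary, if any. The quantity $\uK_x$ also makes sense for $x\in\Omega$.

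\begin{definition}\label{def.kappa}
The \emph{admissible values} are the numbers
\begin{enumerate}[i.]
\item $\uK_x(w)$, where $x\in\M\cap\Omega$ and $w\in\cS(x)$;
\item $K_x(v)$, where $x\in\M\cap\partial\Omega$ and $v\in\cS^+(x)$;
\item $\uK_x(w)$, where $x\in\partial\Omega$, $\ul(x)=\lambda_*$, $w\in\cS(x)$ and $F_x(w)=0$.
\end{enumerate}
We denote their infimum by $\kappa$, with $\kappa=+\infty$ if there is none.
\end{definition}

Our first theorem needs no further hypothesis.

\begin{theorem}\label{theo.1}
We have $\kappa>-\infty$ and
\[\lim_{h\to0}h^{-\frac12}\big(\Lambda(h)-\lambda_*\big)=\kappa\,.\]
In particular, $\Lambda(h)\geq\lambda_*-Ch^{1/2}$ for small $h$. If $\kappa$ is finite, it is itself an admissible value and
\[\lambda(\G,h,p)=h^{1+\frac d2-\frac dp}\big(\lambda_*+\kappa h^{\frac12}+o(h^{\frac12})\big)\,.\]
Moreover, $\kappa=+\infty$ if and only if
\begin{equation}\label{eq.R}
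\M\subset\partial\Omega\quad\text{and, for all }x\in\M,\quad\cS^+(x)=\emptyset\ \text{ and }\ \partial_n\ul(x)>0\,.
\end{equation}
\end{theorem}

The one-sided derivative in \eqref{eq.R} exists by Lemma~\ref{lem.force}. To describe the case \eqref{eq.R}, we need one more notion.

\begin{definition}
The coefficient $\gamma$ is \emph{critical} if $\lambda_*=\inf_{\overline\Omega}\ul$ and if, for every $\eta>0$, replacing $\gamma$ by $\gamma-\eta$ strictly decreases $\lambda_*$.
\end{definition}

Since $\lambda_*$ is monotone in $\gamma$ and at most $\inf\ul$, at most one of the coefficients $\gamma+t$, $t\in\R$, is critical. For $x\in\partial\Omega$ and $w\in\cS(x)$, we introduce the rate of decay in the outward direction
\[\sigma_x(w)=\sup\{s\geq0:e^{-sy_n}w\in L^2(\R^d)\}\,.\]

\begin{theorem}\label{theo.2}
Assume that \eqref{eq.R} holds and that $\gamma$ is not critical. Then there are $c,C>0$ such that, for small $h$,
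\begin{equation}\label{eq.order}
ch^{\frac12}|\log h|\leq\Lambda(h)-\lambda_*\leq Ch^{\frac12}|\log h|\,.
\end{equation}
If, in addition, $\partial\Omega\ni x\mapsto\rank B_x$ is constant near each point of $\M$, then
\begin{equation}\label{eq.klog}
\lim_{h\to0}\frac{\Lambda(h)-\lambda_*}{h^{\frac12}|\log h|}=\min_{x\in\M}\,\min_{w\in\cS(x)}\frac{F_x(w)}{4\sigma_x(w)}\,.
\end{equation}
If this rank is at most $2$, which is automatic under \eqref{eq.R} when $d\leq4$, the limit equals
\begin{equation}\label{eq.explicit}
\min_{x\in\M}\frac{|\Pi_xn(x)|\ \partial_n\ul(x)}{4\sqrt{E_0(x)}}\,.
\end{equation}
\end{theorem}

\subsection{Further results}

\subsubsection{Optimality}
The next proposition shows that both bounds in
\[-Ch^{\frac12}\leq\Lambda(h)-\lambda_*\leq Ch^{\frac12}|\log h|\]
are optimal. It also shows that \eqref{eq.order} is false without the non-criticality assumption.

\begin{proposition}\label{prop.examples}
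Let $\Omega$ be the unit ball.
\begin{enumerate}[\rm i.]
\item If $A=0$, $V=1$ and $\gamma=0$, then $\kappa<0$.
\item If $A=0$, $V=2-|x|^2$ and $\gamma$ is a large enough constant, then
\[\Lambda(h)=\lambda_*\Big(1+\tfrac12\big(1-\tfrac d2+\tfrac dp+o(1)\big)h^{\frac12}|\log h|\Big)\,.\]
\item Let $d=2$ and let $\omega(h)\to+\infty$ as $h\to0$, however slowly. There is a smooth geometry satisfying Assumption~\ref{a.0} for which $\kappa=+\infty$ and $\Lambda(h)-\lambda_*=o(h^{1/2}\omega(h))$.
\end{enumerate}
\end{proposition}

The first example is the classical one of \cite{NT}.

\subsubsection{Magnetic boundary attraction}
A magnetic field can suppress the threshold of \cite{BW}.

\begin{proposition}\label{prop.attraction}
If $x\in\partial\Omega$ and $\Pi_xn(x)=0$, then $\lambda^+(x)<\ul(x)$, however large $\gamma(x)$ may be. In particular, $\kappa$ is finite as soon as $B$ is invertible at one point of $\M$.
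\end{proposition}

In \cite[Theorem 2.1]{FLRV}, this inequality is obtained for $\gamma(x)$ below a small positive constant. For its linear counterpart in dimension two, see \cite{K}.

\subsubsection{Localization}
The decay away from $\M$ is measured in \cite[Theorem 1.9]{FLRV} at the scales $h^\rho$, $\rho<\frac12$. Our proofs rest on an estimate at the scale $h^{1/2}$, of the kind known in the non-magnetic Neumann case \cite{NT}.

\begin{proposition}\label{prop.loc}
There are $\alpha,C>0$ such that, for small $h$, each normalized minimizer $\psi_h$ satisfies
\[|\psi_h(x)|\leq Ch^{-\frac d{2p}}e^{-\alpha h^{-1/2}|x-x_h|}\]
for some $x_h\in\Omega$. Moreover, $\dist(x_h,\M)\to0$.
\end{proposition}

\subsection{Organization of the paper}
Section~\ref{sec.2} provides uniform localization and compactness. Section~\ref{sec.3} deals with the homogeneous models and contains the proof of Proposition~\ref{prop.attraction}. The upper bounds are proved in Section~\ref{sec.4}. The lower bounds, which complete the proofs of both theorems, are proved in Section~\ref{sec.5}. The examples are constructed in Section~\ref{sec.6}, and Section~\ref{sec.7} lists what is left open.

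\section{Uniform localization}\label{sec.2}

From now on,
\[\eps=h^{\frac12}\,,\qquad R=|\log\eps|^2\,,\qquad\Omega_\eps=\eps^{-1}\Omega\,.\]
After the dilation $x=\eps y$, the number $\Lambda(h)$ is the minimum, over normalized functions, of
\[Q_\eps(u)=\int_{\Omega_\eps}|(-i\nabla+\eps^{-1}A(\eps y))u|^2+V(\eps y)|u|^2\dx y+\int_{\partial\Omega_\eps}\gamma(\eps y)|u|^2\,.\]

\subsection{Exponential estimates}
Let $Q$ be any of the forms $\uQ_x$, $Q_x^T$ or $Q_\eps$ with $\eps$ small. We denote by $\mathcal U$ the underlying open set, by $D$ the magnetic gradient and by $\ell$ the infimum of $Q$ over normalized functions. The constants below do not depend on the choice of $Q$.

We have $\ell\leq C$ and $Q(u)\geq c\|u\|_2^2$. The diamagnetic and trace inequalities give $Q(u)\geq\frac12\|Du\|_2^2-C\|u\|_2^2$. With the Sobolev inequality, we get
\begin{equation}\label{eq.coer}
\|u\|_p^2+\|u\|^2_{L^2(\partial\mathcal U)}+\|u\|_2^2+\|Du\|_2^2\leq CQ(u)\leq C'\big(\|u\|_2^2+\|Du\|_2^2\big)\,.
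\end{equation}
If $u$ is a normalized minimizer and $\phi$ is real, bounded and Lipschitz, the Euler--Lagrange equation tested against $\phi^2u$ yields
\begin{equation}\label{eq.IMS}
Q(\phi u)=\ell\int\phi^2|u|^p+\int|\nabla\phi|^2|u|^2\,.
\end{equation}

\begin{proposition}\label{prop.agmon}
There are $\alpha,C>0$ such that each normalized minimizer $u$ of $Q$ has a \emph{center} $y_0\in\mathcal U$ for which
\begin{equation}\label{eq.agmon}
\|e^{\alpha|y-y_0|}u\|_\infty+\|e^{\alpha|y-y_0|}Du\|_2\leq C\,.
\end{equation}
\end{proposition}

\begin{proof}
Pave $\R^d$ by cubes $\mathcal C_k$ of diameter $1$. Applying \eqref{eq.coer} to cutoffs of $u$, we find
\[1\leq\sup_k\|u\|_{L^p(\mathcal C_k)}^{p-2}\sum_k\|u\|^2_{L^p(\mathcal C_k)}\leq C\sup_k\|u\|_{L^p(\mathcal C_k)}^{p-2}\,.\]
Hence $\int_{\Ball(y_0,1)}|u|^p\geq\delta$ for some $y_0\in\mathcal U$ and a uniform $\delta>0$. Let
\[\phi=\min\big(e^{\alpha(|y-y_0|-1)_+},N\big)-1\,,\qquad N>1\,.\]
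Since $\phi$ vanishes on $\Ball(y_0,1)$, H\"older's inequality gives
\[\ell\int\phi^2|u|^p\leq(1-\delta)^{1-\frac2p}\ell\|\phi u\|_p^2\leq(1-\delta)^{1-\frac2p}Q(\phi u)\,.\]
As $|\nabla\phi|\leq\alpha(\phi+1)$, we deduce from \eqref{eq.IMS} and \eqref{eq.coer} that $Q(\phi u)\leq C\alpha^2(Q(\phi u)+1)$. We fix $\alpha$ small and let $N\to\infty$. This bounds $e^{\alpha|y-y_0|}(|u|+|Du|)$ in $L^2$.

By Kato's inequality, $|u|$ is a weak subsolution of a Robin problem with bounded boundary coefficient and potential $C+\ell|u|^{p-2}$. The function $|u|^{p-2}$ is bounded in $L^{p/(p-2)}$, and $\frac p{p-2}>\frac d2$. Moser's local estimate therefore gives $|u(y)|\leq C\|u\|_{L^2(\Ball(y,1))}$, up to the boundary.
\end{proof}

\subsection{Compactness}
A family of functions $v$ is called \emph{localized} if $\|e^{\alpha|y|}v\|_\infty+\|e^{\alpha|y|}\nabla v\|_2$ is bounded on the family for some $\alpha>0$. Our constants may depend on $\alpha$ and on this bound. Up to decreasing $\alpha$, one may replace $\nabla$ by $D_x$. Each model minimizer is localized, and the elements of all the sets $\cS(x)$ are uniformly localized after suitable magnetic translations.

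Fix $\chi\in\mathcal C_c^\infty(\Ball(0,1))$ equal to $1$ on $\Ball(0,\frac12)$. To \emph{truncate at radius $r$} a normalized localized function means to multiply it by $\chi(\cdot/r)$ and to normalize the product. For large $r$, this preserves localization and changes $\uQ_x,Q_x^T,F_x,\uK_x,K_x$ by $O(e^{-cr})$. For $r=R$, this error is smaller than any power of $\eps$.

\begin{lemma}\label{lem.compact}
Let $x_j\to x$ and let $(v_j)$ be normalized and localized. Assume one of the following:
\begin{enumerate}[\rm i.]
\item $v_j$ is defined on $\R^d$ and $\uQ_{x_j}(v_j)\to\lambda_*$;
\item $v_j$ is defined on $\Hs_{x_j}^{T_j}$, $T_j\to+\infty$ and $Q^{T_j}_{x_j}(v_j)\to\lambda_*$;
\item $v_j$ is defined on $\Hs_{x_j}^{0}$ and $Q^{0}_{x_j}(v_j)\to\lambda_*$.
\end{enumerate}
Then $x\in\M$ and a subsequence converges almost everywhere to a function $v$. In the first two cases, $\ul(x)=\lambda_*$ and $v\in\cS(x)$. In the third one, $v\in\cS^+(x)$. The quantities $F$, $\uK$ and $K$, when defined, pass to the limit.
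\end{lemma}

\begin{proof}
In the last two cases, rotations tending to the identity make the normal independent of $j$, and the coefficients still converge. A subsequence converges weakly in $H^1$ on bounded sets, and almost everywhere. By dominated convergence, it converges in $L^2$ and in $L^p$, so that $v$ is normalized. The boundary integrals tend to $0$ in case ii, and they converge in case iii by local compactness of the trace.

By lower semi-continuity, the model energy of $v$ is at most $\lambda_*$. It is thus equal to $\lambda_*$, and $v$ is a minimizer. It follows that the norms of the magnetic gradients converge. These gradients, extended by zero, then converge strongly in $L^2$. By localization, they also converge with any polynomial weight.
\end{proof}

\section{Ground states with homogeneous geometry}\label{sec.3}

In this section $x\in\partial\Omega$, and we often omit it from the notation.

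\subsection{The normal force}
For localized $w$ and $0\leq t\leq t_0$, Taylor's formula gives
\begin{equation}\label{eq.taylor}
\uQ_{x+tn}(w)=\uQ_x(w)+tF_x(w)+O(t^2)\,.
\end{equation}

\begin{lemma}\label{lem.force}
For normalized localized functions $w$ on $\R^d$, we have, uniformly in $x$,
\begin{equation}\label{eq.force}
F_x(w)\geq-C\big(\uQ_x(w)-\lambda_*\big)^{\frac12}\,.
\end{equation}
If $\ul(x)=\lambda_*$, then $\partial_n\ul(x)$ exists and equals $\min_{\cS(x)}F_x\geq0$.
\end{lemma}

\begin{proof}
Let $\delta=\uQ_x(w)-\lambda_*\geq0$. The left-hand side of \eqref{eq.taylor} is at least $\lambda_*$, so that $F_x(w)\geq-\delta/t-Ct$ for $0<t\leq t_0$. If $\delta\leq t_0^2$, we let $t\to\sqrt\delta$. Otherwise we use $|F_x(w)|\leq C$.

Assume now that $\ul(x)=\lambda_*$. For every $w\in\cS(x)$, we have $\ul(x+tn)\leq\lambda_*+tF_x(w)+O(t^2)$. Conversely, take a localized family $w_t\in\cS(x+tn)$. Then $\ul(x+tn)\geq\lambda_*+tF_x(w_t)-Ct^2$. By Lemma~\ref{lem.compact}, every limit point of $F_x(w_t)$ as $t\to0$ belongs to $F_x(\cS(x))$. The conclusion follows.
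\end{proof}

\subsection{Growth away from the boundary}
A function which almost minimizes the half-space problem grows at most exponentially in the normal direction. In the next statement $T=+\infty$ is allowed; then $Q^T_x=\uQ_x$ and there is no boundary term.

\begin{lemma}\label{lem.growth}
Let $v$ be normalized on $\Hs_x^T$, with $\|v\|_\infty\leq M$. Set
\[\delta=Q_x^T(v)-\lambda^+(x)+\int_{\partial\Hs^T_x}|v|^2\,,\qquad N(t)=\int_{-T<y_n<t}|v|^2\dx y\,.\]
Then $N'\leq C(N+\delta)$ on $(-T,+\infty)$, where $C$ depends only on $M$, $p$ and $\G$.
\end{lemma}

\begin{proof}
We use the restriction of $v$ to $\{y_n>t\}$ as a test function:
\[Q_x^{-t}(v)\geq\lambda^+\|v\|^2_{L^p(y_n>t)}\geq\lambda^+\|v\|^p_{L^p(y_n>t)}\geq\lambda^+-CN(t)\,.\]
Note that $N'(t)=\int_{y_n=t}|v|^2$. Subtracting the last inequality from $Q^T_x(v)$, we obtain
\[I(t):=\int_{-T<y_n<t}|Dv|^2\dx y\leq C\big(\delta+N(t)+N'(t)\big)\,.\]
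On the other hand, integrating $\partial_n|v|^2\leq2|v||Dv|$ gives $N'\leq\delta+2\sqrt{NI}$. We conclude by Young's inequality.
\end{proof}

\subsection{The rate of decay}
We write $y=(\xi,z)$, where $z\in\ker B$ and $\xi=(\xi_1,\dots,\xi_m)\in(\R^2)^m$ are orthonormal coordinates adapted to $B$. Then
\[H=L-\Delta_z\,,\qquad L=\sum_{k\in\mathbb N^m}E_kP_k\,,\qquad E_k=E_0+2\sum_lk_l\beta_l\,,\]
where the $P_k$ are the Landau projections in $\xi$. By Mehler's formula (see \cite{AHS}), for complex $a_l$ with $|a_l|<1$, the kernel of $\sum_ka^kP_k$ is
\begin{equation}\label{eq.mehler}
\prod_{l=1}^m\frac{\beta_l}{2\pi(1-a_l)}\exp\Big(-\frac{\beta_l}4\,\frac{1+a_l}{1-a_l}|\xi_l-\xi_l'|^2\Big)\,,
\end{equation}
up to a unimodular factor independent of $a$. Taking $a_l=e^{-2\beta_lt}$, we see that the kernel of $e^{-tH}$ has modulus $G_t(y-y')$, where $G_t$ is a Gaussian such that
\begin{equation}\label{eq.heat}
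\int G_t(y)e^{\theta\cdot y}\dx y=e^{t(|\Pi\theta|^2-V)}\prod_l\frac{e^{|\theta_l|^2\tanh(\beta_lt)/\beta_l}}{\cosh(\beta_lt)}\leq C_\theta e^{-t(E_0-|\Pi\theta|^2)}\,.
\end{equation}
Here $\theta\in\R^d$ and $\theta_l$ is its component in the $l$-th plane. We let $\sigma_0=\sqrt{E_0}/|\Pi n|\in(0,+\infty]$.

\begin{lemma}\label{lem.decay}
Let $w\in\cS(x)$. Then $e^{\theta\cdot y}w\in L^2$ whenever $|\Pi\theta|^2<E_0$, so that $\sigma_x(w)\geq\sigma_0$. If $\lambda^+(x)=\ul(x)$, then $\sigma_x(w)<+\infty$.
\end{lemma}

\begin{proof}
The equation $Hw=\ul|w|^{p-2}w$ implies $|w|\leq\ul\int_0^\infty G_t*|w|^{p-1}\dx t$. Let $|\Pi\theta|^2<E_0$. By \eqref{eq.heat}, if $e^{\theta\cdot y/(p-1)}w$ is bounded, then so is $e^{\theta\cdot y}w$. Starting from Proposition~\ref{prop.agmon} and iterating, we find that $e^{\theta\cdot y}w$ is bounded for all such $\theta$. These $\theta$ form an open set, which gives the $L^2$ bound.

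If $\lambda^+=\ul$, Lemma~\ref{lem.growth} applies with $T=+\infty$ and $\delta=0$. It gives $N(t)\geq ce^{Ct}$ as $t\to-\infty$, hence $\sigma_x(w)\leq C/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.attraction}]
If $\Pi n=0$, then $\sigma_0=+\infty$ and Lemma~\ref{lem.decay} excludes $\lambda^+=\ul$. In particular $\cS^+(x)\neq\emptyset$. Thus a point of $\M$ where $B$ is invertible always provides an admissible value. The bound $\kappa>-\infty$ is part of Theorem~\ref{theo.1}, whose proof does not use the present proposition.
\end{proof}

We now identify the rate when the rank is small. Step 1 below is a version of the rearrangement argument of Erd\H os \cite{E}. Rearrangements in the planes orthogonal to the field are also used, for the magnetopolaron, in \cite{WZ}.

\begin{lemma}\label{lem.rank2}
If $\rank B_x\leq2$, then $\sigma_x(w)=\sigma_0$ for all $w\in\cS(x)$.
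\end{lemma}

\begin{proof}
We may assume that $\Pi n\neq0$. Suppose first that the rank is $2$. Let $\beta=\beta_1$, $r=|\xi|$ and $\partial=\partial_r+\frac{\beta r}2$. Let $\rho(\cdot,z)$ be the symmetric decreasing rearrangement of $|w(\cdot,z)|$. Note that $w$ is of class $\mathcal C^2$, and that $w$ and $\rho$ decay exponentially.

\emph{Step 1.} We claim that
\begin{equation}\label{eq.erdos}
\ul=\uQ(w)\geq\mathcal E(\rho):=\int_{\R^d}(-\partial\rho)_+^2+|\nabla_z\rho|^2+E_0\rho^2\,.
\end{equation}
Fix $z$ and set $f=|w(\cdot,z)|$. On $\{f>0\}$ we have $|D_\xi w|^2=|\nabla f|^2+f^2|X|^2$, where $X=f^{-2}\Re(\overline wD_\xi w)$ has curl $\beta$ for a suitable orientation. Let $\tau:\R_+\to[0,1]$ be a Borel function vanishing near $0$, and let $\Theta(t)=\int_0^ts\tau(s)\dx s$. The function $\Theta(f)$ has compact support in $\{f>0\}$, and an integration by parts gives
\[2\beta\int_{\R^2}\Theta(f)\leq2\int_{\R^2}f|X|\,\tau(f)|\nabla f|\leq\int_{\R^2}f^2|X|^2+\tau(f)^2|\nabla f|^2\,.\]
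We apply the P\'olya--Szeg\H o inequality to $\int_0^f\sqrt{1-\tau^2}$. With $a=-\partial_r\rho$ and $b=\frac{\beta r}2\rho$, we get
\[\int_{\R^2}|D_\xi w|^2\geq\int_{\R^2}(1-\tau(\rho)^2)a^2+2\beta\Theta(\rho)=\int_{\R^2}(1-\tau(\rho)^2)a^2+2\tau(\rho)ab\,.\]
The map $r\mapsto\rho$ is injective on $\{a>0\}$. We may thus choose $\tau(\rho)=\min(1,b/a)$ on $\{a>0,\rho>\delta\}$, and let $\delta\to0$. This yields the lower bound
\[\int_{\R^2}(a-b)_+^2+2ab=\int_{\R^2}(-\partial\rho)_+^2+\beta\rho^2\,.\]
Since the rearrangement is a contraction in $L^2$, we also have $\|\nabla_z\rho\|_2\leq\|\nabla_zw\|_2$. This proves \eqref{eq.erdos}.

\emph{Step 2.} On functions radial in $\xi$, the operator $H$ acts as $L_0-\Delta_z$, where $L_0=-\Delta_\xi+\frac{\beta^2r^2}4+V$. Its form is $\int|\partial U|^2+|\nabla_zU|^2+E_0|U|^2$. Let $W=\ul\rho^{p-2}$. The operator $H^{-1}W$ is compact, self-adjoint and non-negative on the radial form domain. By H\"older's inequality and the definition of $\ul$, its norm $\nu$ is at most $1$.

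This operator preserves the closed cone of the $U\geq0$ such that $e^{\beta r^2/4}U$ is non-increasing in $r$. Indeed, $W$ is non-increasing in $r$, and $e^{\beta r^2/4}e^{-tL_0}e^{-\beta r^2/4}$ is a positive multiple of a Gaussian convolution followed by a dilation. Let us iterate $\nu^{-1}H^{-1}W$ on $e^{-\beta r^2/4-|z|^2}$. The top eigenspace contains a non-negative function, so the limit $U$ is not zero. It satisfies
\[HU=\nu^{-1}WU\,,\qquad U>0\,,\qquad\partial U\leq0\,.\]
With $s=-\rho\,\partial U/U\geq0$, we have the Picone-type relations
\begin{gather*}
\partial U\,\partial(\rho^2/U)=2s(-\partial\rho)-s^2\leq(-\partial\rho)_+^2\,,\\
\nabla_zU\cdot\nabla_z(\rho^2/U)=|\nabla_z\rho|^2-U^2|\nabla_z(\rho/U)|^2\,.
\end{gather*}
We test the equation of $U$ against $\rho^2/U$, first with $(\rho-\delta)_+$ in place of $\rho$, and let $\delta\to0$. We get
\[\nu^{-1}\ul+\int U^2|\nabla_z(\rho/U)|^2\leq\mathcal E(\rho)\leq\ul\,.\]
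Hence $\rho/U$ does not depend on $z$.

\emph{Step 3.} Let $\theta_0=-\sigma_0\Pi n$, so that $|\theta_0|^2=E_0$. By Tonelli's theorem,
\[\int e^{\theta_0\cdot z}U(\xi,z)\dx z=\nu^{-1}\int_0^\infty e^{-t(L_0-E_0)}\Big(\int e^{\theta_0\cdot z}WU\dx z\Big)(\xi)\dx t=+\infty\]
for every $\xi$, because $E_0$ is the lowest eigenvalue of $L_0$ and has a positive eigenfunction. By Step 2, $e^{\theta_0\cdot z+\delta|z|}\rho$ is not in $L^2$ for any $\delta>0$. By equimeasurability, the same is true with $w$ in place of $\rho$. Thus $\theta_0$ is not an interior point of the convex set $\Gamma=\{\theta:e^{\theta\cdot y}w\in L^2\}$.

Suppose that $-sn\in\Gamma$ for some $s>\sigma_0$. We have $\theta_0=\frac{\sigma_0}s(-sn)+(1-\frac{\sigma_0}s)\theta_1$ with $\Pi\theta_1=0$. By Lemma~\ref{lem.decay}, $\theta_1$ is interior to $\Gamma$, and then so is $\theta_0$. This is a contradiction.

If $B=0$, there is no variable $\xi$ and $|w|$ is a minimizer. Step 3 applies with $U=\rho=|w|$, $\nu=1$ and $L_0=E_0$.
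\end{proof}

\subsection{A weighted estimate}
We shall need exponential weights stronger than the decay of the ground states. The low Landau levels are handled with the multiplier familiar from complex geometrical optics \cite{SU}.

\begin{lemma}\label{lem.carleman}
Let $x_j\to x$ in $\partial\Omega$, with $\rank B_{x_j}=\rank B_x$ and $\Pi_xn(x)\neq0$. Let $s>0$ be such that $s^2|\Pi_xn(x)|^2\neq E_k(x)$ for all $k$. Then, for large $j$ and all compactly supported $\phi\in H^2(\R^d)$,
\[\|\langle y\rangle^{-d}e^{-sy_n}\phi\|_2\leq C\|\langle y\rangle^de^{-sy_n}H_{x_j}\phi\|_2\,,\qquad y_n=y\cdot n(x_j)\,.\]
\end{lemma}

\begin{proof}
Since the rank is constant, the $\beta_l(x_j)$ have positive limits and $\Pi_{x_j}\to\Pi_x$. This makes the bounds below uniform in $j$. We denote by $\|\cdot\|_s$ the operator norm on $L^2(e^{-2sy_n}\dx y)$.

Cauchy's estimate in \eqref{eq.mehler}, on $|a_l|=\frac12$, bounds the kernel of $P_k$ by $C2^{|k|}e^{-c|\xi-\xi'|^2}$. Hence $\|P_k\|_s\leq C2^{|k|}$. Let $P^\perp$ be the sum of the $P_k$ with $E_k>s^2+1$. We have $\|e^{t\Delta_z}\|_s\leq e^{ts^2}$. Thus, for a large $t_1$ and all $t\geq t_1$,
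\[\|e^{-tH}P^\perp\|_s\leq Ce^{ts^2}\sum_{E_k>s^2+1}2^{|k|}e^{-tE_k}\leq Ce^{-t}\,.\]
For $t\leq t_1$, this norm is bounded by \eqref{eq.heat}, since $1-P^\perp$ is a finite sum of $P_k$. Integrating in $t$, we get $\|e^{-sy_n}P^\perp\phi\|_2\leq C\|e^{-sy_n}H\phi\|_2$.

For each of the finitely many remaining $k$, set $\phi_k=e^{-sy_n}P_k\phi$ and $f_k=e^{-sy_n}P_kH\phi$. The Fourier transform in $z$ gives $b_k\widehat\phi_k=\widehat f_k$, where
\[b_k(\zeta)=|\zeta|^2+E_k-s^2|\Pi n|^2-2is\,\Pi n\cdot\zeta\,.\]
If $E_k>s^2|\Pi n|^2$, or if $\dim\ker B=1$, then $|b_k|\geq c$. Otherwise, $b_k$ vanishes exactly on a sphere of codimension two, and $|b_k|$ is bounded below by a multiple of the distance to this sphere. In all cases $1/b_k$ is bounded in $L^1+L^\infty$. Therefore $\phi_k$ is the sum of a term bounded in $L^\infty_zL^2_\xi$ by $C\|f_k\|_{L^1_zL^2_\xi}$ and of a term bounded in $L^2$ by $C\|f_k\|_2$. It follows that
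\[\|\langle z\rangle^{-d}\phi_k\|_2\leq C\|\langle z\rangle^df_k\|_2\leq C\|\langle z\rangle^de^{-sy_n}H\phi\|_2\,.\]
It remains to sum over $k$ and to use $\langle z\rangle\leq\langle y\rangle$.
\end{proof}

\section{Upper bounds of \texorpdfstring{$\lambda(\G,h,p)$}{the Sobolev constant}}\label{sec.4}

\subsection{The quadratic form in local coordinates}
We use two kinds of charts on $\Ball(0,R)$. If $x\in\Omega$ and $\dist(x,\partial\Omega)\geq\eps R$, the \emph{interior chart} is $\Psi(y)=\eps^{-1}x+y$. If $x\in\partial\Omega$ and $0\leq T\leq R$, the \emph{boundary chart of depth $T$} is
\[\Psi(y)=\eps^{-1}x+Tn+y+g(y')n\,,\qquad g(y')=\eps^{-1}\varphi_x(\eps y')\,.\]
For the latter, $\Psi(y)\in\Omega_\eps$ if and only if $y\in\Hs^T_x$. Both charts preserve the volume.

\begin{lemma}\label{lem.chart}
For each chart there is a real phase $\vartheta$ with the following property. Let $v$ be localized and supported in $\Ball(0,R)$, and define $u$ by $u\circ\Psi=e^{i\vartheta}v$. Then $\|u\|_p=\|v\|_p$ and, uniformly in $x$ and $T$, we have in the interior and boundary cases respectively
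\begin{align}
Q_\eps(u)&=\uQ_x(v)+\eps\uK_x(v)+O(\eps^2)\,,\label{eq.int}\\
Q_\eps(u)&=Q^T_x(v)+\eps TF_x(v)+\eps K_x(v)+O(\eps^2R^2)\,.\label{eq.bd}
\end{align}
Conversely, if $u$ satisfies \eqref{eq.agmon} with $y_0=\Psi(0)$, then $e^{-i\vartheta}u\circ\Psi$ is localized on $\Ball(0,R)$.
\end{lemma}

\begin{proof}
We treat the boundary chart; for the interior one, take $T=0$ and $g=0$. We extend $V$ and $A$ smoothly to $\R^d$. We denote by $\mathcal R$ any term bounded by $C\eps^2(1+T)^2\langle y\rangle^C$. Thus $g=\eps q+\mathcal R$ and $\nabla g=\eps\nabla q+\mathcal R$.

Let $Y=y+gn$. In the radial gauge centered at $\Psi(0)$, the rescaled magnetic potential is
\[\int_0^1tB_{x+\eps Tn+t\eps Y}(Y,\cdot)\dx t=\tfrac12B_x(Y,\cdot)+\tfrac{\eps T}2(\partial_nB)_x(Y,\cdot)+\tfrac\eps3(\partial_YB)_x(Y,\cdot)+\mathcal R\,.\]
The pull-back of its first term is
\[\tfrac12B_x(Y,\mathrm dY)=\tfrac12B_x(y,\mathrm dy)+gB_x(n,\mathrm dy)+\mathrm d\big(\tfrac12gB_x(y,n)\big)\,.\]
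We remove the exact form by a second change of gauge, and this defines $\vartheta$. The kinetic density becomes $|\widetilde Dv-(n\cdot\widetilde Dv)\nabla g|^2$, where
\[\widetilde D=D_x+\tfrac{\eps T}2(\partial_nB)_x(y,\cdot)+\tfrac\eps3(\partial_yB)_x(y,\cdot)+\eps qB_x(n,\cdot)+\mathcal R\,.\]
The electric potential becomes $V(x)+\eps T\partial_nV(x)+\eps\partial_yV(x)+\mathcal R$. The Robin coefficient, multiplied by the surface element $\sqrt{1+|\nabla g|^2}$, becomes $\gamma(x)+\eps\partial_{y'}\gamma(x)+\mathcal R$. We expand by using $|(D_x+b)v|^2=|D_xv|^2+2b\cdot J+|b|^2|v|^2$, and localization absorbs the powers of $\langle y\rangle$. The last assertion holds because the potential in $\widetilde D$ grows at most polynomially.
\end{proof}

The curvature is not seen by the minimizers on the whole space.

\begin{lemma}\label{lem.curv}
If $x\in\partial\Omega$ and $w\in\cS(x)$, then $K_x(w)=\uK_x(w)$.
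\end{lemma}

\begin{proof}
We perform the same change of variables and of gauge on $\R^d$, with frozen coefficients and $g=tq$, $t\in\R$. It transforms $w$ into a normalized function with energy
\[\ul(x)+t\big(K_x(w)-\uK_x(w)\big)+O(t^2)\,.\]
This energy is at least $\ul(x)$ for both signs of $t$.
\end{proof}

\subsection{Test functions}

\begin{proposition}\label{prop.upper}
We have $\limsup_{h\to0}\eps^{-1}(\Lambda(h)-\lambda_*)\leq\kappa$.
\end{proposition}

\begin{proof}
Take an admissible value and truncate the corresponding minimizer at radius $R$. In case i of Definition~\ref{def.kappa}, use \eqref{eq.int}. In case ii, use \eqref{eq.bd} with $T=0$. In case iii, use \eqref{eq.bd} with $T=R$, together with $F_x(w)=0$ and Lemma~\ref{lem.curv}.
\end{proof}

\begin{proposition}\label{prop.upperlog}
Let $x\in\partial\Omega$ be such that $\ul(x)=\lambda_*$, and let $w\in\cS(x)$. Then
\[\limsup_{h\to0}\frac{\Lambda(h)-\lambda_*}{\eps|\log\eps|}\leq\frac{F_x(w)}{2\sigma_x(w)}\,.\]
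\end{proposition}

\begin{proof}
Let $0<s<\sigma_x(w)$, $T=|\log\eps|/(2s)$ and $\phi=\min(1,(y_n+T)_+)$. By \eqref{eq.IMS} and H\"older's inequality,
\[Q^T_x(\phi w)=\uQ_x(\phi w)\leq\lambda_*\|\phi w\|_p^2+\int_{y_n<1-T}|w|^2\leq\lambda_*\|\phi w\|_p^2+C\eps\,.\]
We normalize $\phi w$, truncate it at radius $R$ and insert it into \eqref{eq.bd}. This gives
\[\Lambda(h)\leq\lambda_*+\eps T\big(F_x(w)+o(1)\big)+C\eps\,.\]
We conclude by letting $h\to0$ and then $s\to\sigma_x(w)$.
\end{proof}

\section{Lower bounds of \texorpdfstring{$\lambda(\G,h,p)$}{the Sobolev constant}}\label{sec.5}

Consider any sequence $h\to0$; we omit its index and extract subsequences freely. Let $u$ be a normalized minimizer of $Q_\eps$, with center $y_0$, and let $T=\dist(y_0,\partial\Omega_\eps)$. We may assume that $x_h:=\eps y_0$ converges to some $x\in\overline\Omega$. If $x\in\partial\Omega$, we denote by $\bar x_h$ the projection of $x_h$ on $\partial\Omega$, so that $x_h=\bar x_h+\eps Tn(\bar x_h)$.

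In each case below, we choose a chart and call $v$ the function $e^{-i\vartheta}u\circ\Psi$ truncated at radius $R$. These functions form a localized family. By Proposition~\ref{prop.agmon}, the relevant expansion of Lemma~\ref{lem.chart} holds with $\Lambda(h)$ on its left-hand side. Since $\Lambda(h)\to\lambda_*$, Lemma~\ref{lem.compact} applies.

\subsection{Three positions of the center}\label{sec.cases}

\subsubsection{Boundary case: $T$ is bounded}
We may move the center to $\eps^{-1}\bar x_h$ and use the boundary chart of depth $0$. Then $x\in\M$ and $v\to v_*\in\cS^+(x)$. Since $Q^0_{\bar x_h}(v)\geq\lambda_*$, \eqref{eq.bd} gives
\begin{equation}\label{eq.altA}
\Lambda(h)-\lambda_*\geq\eps\big(k+o(1)\big)\quad\text{for some admissible value }k\,,
\end{equation}
namely $k=K_x(v_*)$.

\subsubsection{Interior case: $T>R$}
We use the interior chart at $x_h$. Then $\ul(x)=\lambda_*$ and $v\to w\in\cS(x)$. If $x\in\Omega$, or if $x\in\partial\Omega$ and $F_x(w)=0$, then \eqref{eq.int} gives \eqref{eq.altA} with $k=\uK_x(w)$. Otherwise $x\in\partial\Omega$ and $F_x(w)>0$, by Lemma~\ref{lem.force}. We then apply \eqref{eq.taylor} at $\bar x_h$ with $t=\eps T\to0$, and we obtain
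\begin{equation}\label{eq.altB}
\Lambda(h)-\lambda_*\geq\eps T\big(F_x(w)+o(1)\big)\,,\qquad F_x(w)>0\,,\qquad T\to+\infty\,.
\end{equation}

\subsubsection{Intermediate case: $T\to+\infty$ and $T\leq R$}
Here, cutting $u$ off away from the boundary could cost much more than $\eps$. We use instead the boundary chart of depth $T$ at $\bar x_h$. Again $\ul(x)=\lambda_*$ and $v\to w\in\cS(x)$. With
\[\mu=Q^T_{\bar x_h}(v)-\lambda_*\geq0\,,\]
formula \eqref{eq.bd} and Lemma~\ref{lem.curv} give
\begin{equation}\label{eq.mid}
\Lambda(h)-\lambda_*=\mu+\eps TF_{\bar x_h}(v)+\eps\uK_x(w)+o(\eps)\,.
\end{equation}
If $F_x(w)>0$, then \eqref{eq.altB} follows. Assume that $F_x(w)=0$. The truncation of $v$ at radius $T$ is a function on $\R^d$ with energy at most $\lambda_*+\mu+Ce^{-cT}$. Applying \eqref{eq.force} to it, we find $F_{\bar x_h}(v)\geq-C\sqrt\mu-Ce^{-cT/2}$. Consequently,
\[\mu+\eps TF_{\bar x_h}(v)\geq-C\eps^2T^2-C\eps Te^{-cT/2}=o(\eps)\,,\]
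and \eqref{eq.altA} holds with $k=\uK_x(w)$.

\begin{proof}[Proof of Theorem~\ref{theo.1} and Proposition~\ref{prop.loc}]
Every sequence $h\to0$ has a subsequence satisfying \eqref{eq.altA} or \eqref{eq.altB}. In the second case, $\eps^{-1}(\Lambda(h)-\lambda_*)\to+\infty$. With Proposition~\ref{prop.upper}, this proves the convergence to $\kappa$. If there is an admissible value, \eqref{eq.altB} is excluded and the value $k$ in \eqref{eq.altA} satisfies $k\leq\kappa$. Hence $\kappa=k$ is finite. By fact (c) and Lemma~\ref{lem.force}, the absence of admissible values is equivalent to \eqref{eq.R}.

In all three cases we found $x\in\M$. Together with \eqref{eq.agmon}, this proves Proposition~\ref{prop.loc}.
\end{proof}

\subsection{The logarithmic regime}
We now prove Theorem~\ref{theo.2}. Under \eqref{eq.R}, only \eqref{eq.altB} can occur. The upper bound in \eqref{eq.old} then gives $T\leq C|\log\eps|$, so that we are in the intermediate case. From \eqref{eq.mid} we get $\mu\leq C\eps|\log\eps|$.

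We have $\lambda_*=\inf\ul$, and $\gamma$ is not critical. Hence there is $\eta>0$ such that $\lambda_*$ is unchanged when $\gamma$ is replaced by $\gamma-\eta$. Using $v$ as a test function in the modified half-space model, we obtain
\begin{equation}\label{eq.trace}
\eta\int_{y_n=-T}|v|^2\leq\mu\leq C\eps|\log\eps|\,.
\end{equation}
We shall deduce from this that $T$ is large.

\subsubsection{The order of magnitude}
Lemma~\ref{lem.growth} applies to $v$ with $\delta\leq C\mu$. By Gr\"onwall's lemma, $N(t)\leq C\mu e^{C(t+T)}$. Since $v$ is normalized and localized, $N(t)\geq c>0$ for some fixed $t$. Therefore $T\geq c|\log\eps|$. With \eqref{eq.altB}, and since the initial sequence was arbitrary, this proves \eqref{eq.order}.

\subsubsection{An approximate equation on the whole space}
We write $H=H_{\bar x_h}$ and $Q=Q^T_{\bar x_h}$. We extend $v$ by zero and set $f=\lambda_*|v|^{p-2}v$. By convexity of $\|\cdot\|_p^2$, for all $\phi$ in the form domain of $Q$,
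\[Q(v+\phi)\geq\lambda_*\|v+\phi\|_p^2\geq\lambda_*+2\Re\langle f,\phi\rangle\,.\]
Optimizing over the complex multiples of $\phi$ gives $|Q(v,\phi)-\langle f,\phi\rangle|^2\leq\mu Q(\phi)$.

Let $\phi\in\mathcal C^\infty_c(\R^d)$. The commutators of the components $D_k$ of the magnetic gradient are constants. Thus the $L^2$ norms of $\phi$, $D_k\phi$ and $D_kD_l\phi$ are bounded by $C\|H\phi\|_2$, and so are those of the traces of $\phi$ and $D\phi$ on $\{y_n=-T\}$. Green's formula and \eqref{eq.trace} then give
\[|\langle v,H\phi\rangle-\langle f,\phi\rangle|\leq C\sqrt\mu\,\|H\phi\|_2\,.\]
Since $\mathcal C_c^\infty(\R^d)$ is a core for $H$, this means that $\|v-H^{-1}f\|_2\leq C\sqrt\mu$.

Let $\Sigma=\{y_n\geq-T,\ |y|\leq R\}$. Outside $\Sigma$, the function $H^{-1}f$ is annihilated by $H$ and is $O(\sqrt\mu)$ in $L^2$. Let $\chi_\Sigma$ be a cutoff with uniformly bounded derivatives, equal to $1$ within distance $1$ of $\Sigma$ and to $0$ beyond distance $2$. By Caccioppoli's inequality, $\tilde v=\chi_\Sigma H^{-1}f$ satisfies
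\begin{equation}\label{eq.approx}
\|\tilde v-v\|_2+\|H\tilde v-f\|_2\leq C\sqrt\mu\,.
\end{equation}

\subsubsection{The exact coefficient}
Assume now the condition on the rank. Since $\lambda^+(x)=\ul(x)$, Lemma~\ref{lem.decay} shows that $\sigma_x(w)<+\infty$ and $\Pi_xn(x)\neq0$. Take $s>\sigma_x(w)$ outside the discrete set excluded in Lemma~\ref{lem.carleman}, and apply that lemma to $\tilde v$. On the support of $\chi_\Sigma$ we have $\langle y\rangle^de^{-sy_n}\leq CR^de^{sT}$. By \eqref{eq.approx},
\[\|\langle y\rangle^{-d}e^{-sy_n}v\|_2\leq C\|\langle y\rangle^de^{-sy_n}|v|^{p-1}\|_2+CR^de^{sT}\sqrt\mu\,.\]
By localization, $C\langle y\rangle^{2d}|v|^{p-2}\leq\frac12$ outside a fixed ball. The corresponding contribution is absorbed by the left-hand side, and we get
\[\|\langle y\rangle^{-d}e^{-sy_n}v\|_2\leq C+CR^de^{sT}\sqrt\mu\,.\]
The left-hand side tends to $+\infty$. Otherwise, Fatou's lemma would give $\langle y\rangle^{-d}e^{-sy_n}w\in L^2$, and interpolation with the exponential decay of $w$ would give $\sigma_x(w)\geq s$. In view of \eqref{eq.trace}, we conclude that $\liminf T/|\log\eps|\geq1/(2s)$. We let $s\to\sigma_x(w)$ and use \eqref{eq.altB}:
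\[\liminf\frac{\Lambda(h)-\lambda_*}{\eps|\log\eps|}\geq\frac{F_x(w)}{2\sigma_x(w)}\,.\]
By Proposition~\ref{prop.upperlog}, the pair $(x,w)$ minimizes the right-hand side and the quotient converges to this minimum. Since the initial sequence was arbitrary and $|\log h|=2|\log\eps|$, we obtain \eqref{eq.klog}.

Formula \eqref{eq.explicit} follows from Lemmas~\ref{lem.force} and~\ref{lem.rank2}. Finally, under \eqref{eq.R}, $B$ is not invertible on $\M$ by Proposition~\ref{prop.attraction}. Its rank there is thus at most $2$ when $d\leq4$. This completes the proof of Theorem~\ref{theo.2}.\qed

\section{Optimality of the remainders}\label{sec.6}

This section contains the proof of Proposition~\ref{prop.examples}. Let $S$ be the value of $\ul$ when $B=0$ and $V=1$. By scaling, $\ul=SV^{\varsigma}$ when $B=0$, where $\varsigma=1-\frac d2+\frac dp>0$.

\subsection{The Neumann ball}
Here $\M=\partial\Omega$ and $q=\frac12|y'|^2$. By even reflection, the normalized restriction $v$ of a positive radial minimizer on $\R^d$ belongs to $\cS^+(x)$. Thus
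\[\kappa\leq K_x(v)=-2\int_{y_n>0}\frac{|y'|^2y_n}{|y|^2}|\nabla v|^2\dx y<0\,.\]

\subsection{A repulsive boundary}
The next fact is due to Berestycki and Wei \cite{BW}. We include a short proof.

\begin{lemma}\label{lem.BW}
If $B=0$, $V=1$ and $\gamma$ is large enough, then $\cS^+=\emptyset$, and so $\lambda^+=S$.
\end{lemma}

\begin{proof}
Let $\gamma\geq0$ and let $v>0$ be a minimizer, with energy $\ell\leq S$. A tangential derivative $v'$ of $v$ satisfies the Robin condition and $\mathcal Lv'=0$, where $\mathcal L=-\Delta+1-(p-1)\ell v^{p-2}$. The boundary term has the favorable sign, so Moser's estimate bounds $v$ and $v'$ independently of $\gamma$. The function $\Phi=v-\ell v^{p-1}$ satisfies
\[\mathcal L\Phi=\ell(p-1)(p-2)v^{p-3}|\nabla v|^2\geq0\,,\qquad(\gamma-\partial_n)\Phi=\ell(p-2)\gamma v^{p-1}\geq0\ \text{ on }\{y_n=0\}\,.\]
On the set $\{(p-1)\ell v^{p-2}<\frac12\}$ we have $\Phi\geq v/2$, and the maximum principle gives $|v'|\leq C\Phi$. On its complement, $v$ is bounded below. Hence $|v'|\leq Cv$ everywhere, with $C$ independent of $\gamma$. Multiplying the equation of $v$ by $\partial_nv$, we get
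\[\gamma^2\int_{y_n=0}v^2=\int_{y_n=0}|\nabla_{y'}v|^2+v^2-\tfrac{2\ell}pv^p\leq C\int_{y_n=0}v^2\,.\]
The trace of $v$ is positive by Hopf's lemma, so that $\gamma$ is bounded.
\end{proof}

Let $V=2-|x|^2$, and take $\gamma$ so large that Lemma~\ref{lem.BW} applies to $\gamma$ and to $\gamma-1$. Then $\lambda_*=S$, $\M=\partial\Omega$, and $\gamma$ is not critical. On $\partial\Omega$ we have $\partial_n\ul=2\varsigma S$, $E_0=1$ and $|\Pi n|=1$. Thus \eqref{eq.R} holds and \eqref{eq.explicit} equals $\varsigma S/2$. This proves point ii.

\subsection{Arbitrarily slow divergence}
Let $d=2$ and keep the same $\gamma$. Denote by $\ell(a,\beta)$ the half-plane constant with electric potential $a>0$ and field $\beta\geq0$. It is concave, hence continuous, in $a$. By diamagnetism, $\ell(a,\beta)\geq\ell(a,0)$, and $\ell(1,0)=S$. We also have the following properties.
\begin{enumerate}[i.]
\item For $\beta>0$, it is attained (Proposition~\ref{prop.attraction}), hence strictly increasing in $a$.
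\item For $a>1$, $\ell(a,0)>S$, because $\ell(a,0)$ is either attained or equal to $Sa^\varsigma$.
\item For fixed $a<1$, $\ell(a,\beta)<S$ when $\beta$ is small, as a compactly supported test function shows.
\end{enumerate}
Therefore, for small $\beta>0$, there is $t(\beta)\in[0,\frac12]$ such that $\ell(1-t(\beta),\beta)=S$, and $t(\beta)\to0$ as $\beta\to0$.

Choose points $x_k\to x_0$ on $\partial\Omega$, and disjoint discs $\Ball(x_k,2r_k)$ whose closures avoid $x_0$. Let $\chi_k\in\mathcal C_c^\infty(\Ball(x_k,r_k),[0,1])$ with $\chi_k(x_k)=1$. Let $\tilde\chi_k\in\mathcal C_c^\infty(\Ball(x_k,2r_k),[0,1])$ be equal to $1$ on $\Ball(x_k,r_k)$. If $b_k>0$ tends to $0$ fast enough, the functions
\[B=\sum_kb_k\tilde\chi_k\,,\qquad V_0=2-|x|^2-\sum_kt(b_k)\chi_k\]
are smooth, and both sums vanish to infinite order at $x_0$. We take $V=V_0+V_1$, where $V_1\geq0$ is a smooth function on $\R^2$, vanishing only at $x_0$, to be chosen. Assumption~\ref{a.0} holds since $V\geq\frac12$ and $\gamma>0$.

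The concentration function at $x$ is at least $\ell(V(x),B(x))$, which is larger than $S$ for $x\neq x_0$. Thus $\lambda_*=S$ and $\M=\{x_0\}$. Moreover $\cS^+(x_0)=\emptyset$ and $F_{x_0}(w)=2\|w\|_2^2>0$. Hence $\kappa=+\infty$.

For the potential $V_0$, the half-plane model at $x_k$ has a minimizer with energy $S$. We truncate it and use \eqref{eq.bd} with $T=0$. This provides $C_k,h_k>0$, independent of $V_1$, such that
\[\Lambda(h)\leq S+C_k\Big(h^{\frac12}+\sup_{\Ball(x_k,r_k)}V_1\Big)\qquad\text{for }h\leq h_k\,.\]
We may assume that $h_k$ decreases to $0$ and that $\omega\geq kC_k$ on $(0,h_k]$. We then choose $V_1$ such that $V_1\leq h_{k+1}^{1/2}$ on $\Ball(x_k,r_k)$. A sum of sufficiently small bumps on the dyadic annuli around $x_0$ has this property, since each annulus meets finitely many discs. For $h\in[h_{k+1},h_k]$, we get $\Lambda(h)-S\leq\frac2kh^{1/2}\omega(h)$. This proves point iii.\qed

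\section{Some perspectives}\label{sec.7}

Three questions on the logarithmic regime are left open. Firstly, we use the constancy of the rank to pass from \eqref{eq.order} to \eqref{eq.klog}, and we do not know whether the limit exists without it. Secondly, when $\rank B\geq4$, we only prove $\sigma_x(w)\geq\sigma_0$; equality would extend \eqref{eq.explicit} to all dimensions. Thirdly, when $B_x\neq0$ and $\Pi_xn(x)\neq0$, we have not determined for which $\gamma(x)$ the set $\cS^+(x)$ is empty. In our examples of \eqref{eq.R}, the magnetic field vanishes on $\M$.

\end{document}
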